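\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Rational Loops and the Partition Function of the Circular Brane Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lukyanov and Zamolodchikov conjectured in 2003 that the partition function of the circular brane (Ambegaokar-Eckern-Sch\"on) model is a Wronskian for the Schr\"odinger equation with potential $\ka^2\exp(e^y)$. We regularize the functional integral by summing over rational loops of all degrees with their $L^2$ volume, and show that the result, as a function of the coupling constant, solves this equation exactly. Removing the cutoff proves the conjectured formula in this regularization, for every topological angle and external field. We also obtain the formula for the magnetic susceptibility conjectured by Lukyanov and Werner.
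\end{abstract}

\section{Introduction}

The circular brane model, also called the Ambegaokar-Eckern-Sch\"on model or the dissipative quantum rotator, is a functional integral over loops $u=e^{i\phi}: S^1 \to S^1$. It is the standard description of Coulomb blockade in a metallic island with a tunnel contact (cf. \cite{AES} and \cite{LW}). Like the two dimensional $O(3)$ sigma model, it is asymptotically free in perturbation theory and has instantons and a topological angle. Write $u=\sum_k u_k e^{ik\tau}$ and let $q(u)$ be the winding number. The action is
\begin{equation} \label{eqn:action}
\mathcal{A}(u)=\frac{x}{2}\,E(u)-2h\sqrt{x}\,\re u_0-i\theta\, q(u),
\end{equation}
where
\[ E(u)=\sum_{k\in\mathbb{Z}}|k|\,|u_k|^2
=\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{\sin^2\frac12(\phi(\tau)-\phi(\tau'))}{\sin^2\frac12(\tau-\tau')}\,\frac{d\tau\, d\tau'}{4\pi^2}. \]
Here $x>0$ is the inverse of the bare coupling constant $g_0$ of \cite{LZ}, $h$ is an external field, and $\theta\in\mathbb{R}$ is the topological angle.

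Lukyanov and Zamolodchikov predicted that the continuum limit of this model is governed by an ordinary differential equation. For $\ka>0$, consider
\begin{equation} \label{eqn:ODE}
\Psi''(y)=\left(\ka^2\exp(e^y)+h^2e^y-\ka^2\sin^2\theta\right)\Psi(y).
\end{equation}
Let $\Psi_-$ and $\Psi_+$ be the solutions such that
\[ \Psi_-(y)=e^{y\ka\cos\theta}\Big(1+\sum_{k\geq 1}c_ke^{ky}\Big), \qquad
\Psi_+(y)\underset{y\to+\infty}{\sim}\sqrt{\frac{\pi}{\ka}}\,\exp\Big(-\frac{e^y}{4}-\ka\,{\rm Ei}\Big(\frac{e^y}{2}\Big)\Big), \]
where ${\rm Ei}$ is the exponential integral. Define
\begin{equation} \label{eqn:ZLZ}
Z_{LZ}(\ka,\theta,h):=\frac{(2e^{\gamma}\ka^2)^{\ka\cos\theta}}{\Gamma(1+2\ka\cos\theta)}\,
\left(\Psi_+\Psi_-'-\Psi_-\Psi_+'\right),
\end{equation}
where $\gamma$ is Euler's constant. If $2\ka\cos\theta$ is a negative integer, then $\Psi_-/\Gamma(1+2\ka\cos\theta)$ is defined by continuity. The conjecture says that when the ultraviolet cutoff and $x$ tend to infinity together, the partition function tends to $Z_{LZ}$, up to normalization and a divergent shift of the ground state energy. The parameter $\ka$ is the inverse temperature in units of the dynamically generated energy scale.

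This was proposed for $\theta=0$ in \cite{LZ}, for $\theta=\pi$ in \cite{LTZ}, and for all $\theta$ at $h=0$ in \cite{Lu}. We use the normalization of \cite{LW}. The evidence consists of high and low temperature expansions, limits of conjectural formulas for other models, and Monte Carlo simulations. We are not aware of an earlier derivation from the functional integral in any regularization.

To turn the conjecture into a mathematical statement, one has to choose a cutoff. We will keep the constraint $|u|=1$ and the action \eqref{eqn:action} unchanged, and approximate the loop space by finite dimensional submanifolds. Let $\D$ be the open unit disc, and let $\mathcal{R}_{n,m}$ be the manifold of {\it rational loops}
\begin{equation} \label{eqn:loop}
u=e^{ic}\prod_{i=1}^n\frac{z-a_i}{1-\bar a_iz}\,\prod_{j=1}^m\frac{1-\bar b_jz}{z-b_j},
\qquad z=e^{i\tau}, \quad a_i,b_j\in\D, \quad a_i\neq b_j.
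\end{equation}
The union of these manifolds is dense in the space of continuous loops. Formally, the measure $\mathcal{D}\phi$ is the volume of the metric $\int(\delta\phi)^2d\tau/2\pi$. So we integrate over $\mathcal{R}_{n,m}$ with the volume induced by this metric, and give the weight $\sqrt{\Lambda/2\pi}$ to each real dimension:
\begin{equation} \label{eqn:Zdef}
Z_\delta:=\sum_{n,m\geq 0}\left(\frac{\Lambda}{2\pi}\right)^{n+m+\frac12}\int_{\mathcal{R}_{n,m}(\delta)}e^{-\mathcal{A}(u)}\,d{\rm vol}(u).
\end{equation}
The number $\Lambda>0$ is the ultraviolet cutoff. The subset $\mathcal{R}_{n,m}(\delta)$ is defined by $|a_i|^2,|b_j|^2<1-\delta$. This restriction takes care of the well known logarithmic divergence caused by small instantons (cf. \cite{WG} and \cite{LZ}). In Appendix \ref{sec:GFF} we check that, for the free action, this approximation of $\mathcal{D}\phi$ converges to the usual Gaussian measure as $\Lambda\to\infty$.

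Our main result is that equation \eqref{eqn:ODE} is already exact for finite $\Lambda$, and that its variable $e^y$ is the inverse coupling constant.

\begin{thm} \label{thm:main}
Let $\Lambda,x>0$, $\theta\in\mathbb{R}$, $h\in\C$, and set $\ka=\Lambda e^{-x/2}$. Then
\[ \lim_{\delta\to0}\delta^{2\ka\cos\theta}Z_\delta
=\sqrt{2\pi\Lambda}\;(e^{2\gamma}x)^{-\ka\cos\theta}\,\frac{\Psi_-(\log x)}{\Gamma(1+2\ka\cos\theta)}. \]
\end{thm}

The main step of the proof is Theorem \ref{thm:angles}, which gives the joint distribution of the principal angles between the two model spaces attached to a rational loop. The continuum limit is now a question about the growth of $\Psi_-$ at infinity, and we obtain the following

\begin{cor} \label{cor:LZ}
The Lukyanov-Zamolodchikov formula holds for the regularization \eqref{eqn:Zdef}. More precisely, fix $\ka>0$ and set $\Lambda=\ka e^{x/2}$ and $L=-\log(2e^{3\gamma}x\ka^2\delta^2)$. Then for all $\theta$, locally uniformly in $h$,
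\begin{equation} \label{eqn:limit}
\lim_{x\to\infty}\,\lim_{\delta\to0}\;e^{-\ka({\rm Ei}(x/2)+L\cos\theta)}\,Z_\delta=\frac{1}{\sqrt2}\,Z_{LZ}(\ka,\theta,h).
\end{equation}
\end{cor}

In physical units, $\Lambda$, $\ka$ and $1/\delta$ are all proportional to the inverse temperature. So the exponential factor in equation \eqref{eqn:limit} is a shift of the ground state energy, and $L\cos\theta$ is the small instanton term predicted in \cite{LZ}. The constant $1/\sqrt2$ agrees with the normalization of the boundary state in that paper.

The magnetic susceptibility of the model is the average $\langle|u_0|^2\rangle$ at $h=0$. Lukyanov and Werner conjectured that its expression through equation \eqref{eqn:ODE}, first proposed for $\theta=0$ and $\theta=\pi$, is valid for all $\theta$ (see equations (20)--(22) in \cite{LW}). For the regularization \eqref{eqn:Zdef} this is the following

\begin{cor} \label{cor:LW}
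Fix $\ka>0$ and set $\Lambda=\ka e^{x/2}$. If $Z_{LZ}(\ka,\theta,0)\neq0$, then
\[ \lim_{x\to\infty}\,\lim_{\delta\to0}\;x\,\langle|u_0|^2\rangle=\frac{\partial\log Z_{LZ}}{\partial(h^2)}\bigg|_{h=0}. \]
The hypothesis holds if $\cos\theta>0$, and it can fail for at most finitely many $\theta$ modulo $2\pi$.
\end{cor}

We stress that these results concern the cutoff \eqref{eqn:Zdef}, with the limits taken in the order shown. Other cutoffs, such as a lattice or a charging energy, are expected to give the same limit. We do not prove this universality statement.

The loops \eqref{eqn:loop} with $m=0$ are Korshunov's instantons \cite{Ko}. Their volume form appears in the semiclassical calculations of \cite{FKLS} and \cite{BAL}, and the sum of the terms with $m=0$ was evaluated in the appendix of \cite{LW}. Loops with $n,m>0$ are not critical points of $E$, and they have usually been treated as an ideal gas. Theorem \ref{thm:main} sums all of them with their exact interaction. Equation \eqref{eqn:ODE} is an instance of the ODE/IM correspondence of \cite{DT} and \cite{BLZ}, which is normally established through functional relations. No such relations are used here. The closest mathematical relative of Theorem \ref{thm:angles} known to us is the work of G\'erard and Grellier \cite{GG}, in which singular values of finite rank Hankel operators are action variables for the cubic Szeg\H{o} equation.

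The plan of the paper is the following. Section \ref{sec:Pre} collects the facts we need on rational loops, model spaces and random unitary matrices. The distribution of the principal angles is computed in section \ref{sec:angles}. In section \ref{sec:constraint}, we derive a differential constraint for the partition function and deduce Theorem \ref{thm:main} and its corollaries. Two estimates used there are postponed to section \ref{sec:est}.

\section{Preliminaries}
\label{sec:Pre}

\subsection{Rational loops}

A {\it configuration} $\om$ consists of points $w_1,\cdots,w_d\in\D$ with signs $\ep_1,\cdots,\ep_d$. The positive points are $a=(a_1,\cdots,a_n)$ and the negative points are $b=(b_1,\cdots,b_m)$. So $d=n+m$, and the loop \eqref{eqn:loop} has winding number $q=n-m$. In integrals we may assume that the points are distinct and non-zero. Set
\[ \rho_i:=1-|w_i|^2, \qquad t_{ij}:=\frac{\rho_i\rho_j}{|1-w_i\bar w_j|^2}, \qquad
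d\la(w):=\frac{d^2w}{\pi(1-|w|^2)}. \]
In polar coordinates, $d\la$ is the product of $d\rho/\rho$ and the uniform probability measure on the argument. We write $d\la^d=\prod_i d\la(w_i)$ and $\Delta(a)=\prod_{i<j}(a_i-a_j)$.

The phase of the loop \eqref{eqn:loop} is
\[ \phi=c+q\tau-2\,{\rm Im}\sum_{k\geq1}\phi_ke^{-ik\tau}, \qquad \phi_k:=\frac1k\sum_{i=1}^d\ep_iw_i^k. \]
Hence the induced metric is
\[ dc^2+2\sum_{k\geq 1}|d\phi_k|^2=dc^2+2\sum_{i,j}\ep_i\ep_j\frac{dw_i\,d\bar w_j}{1-w_i\bar w_j}. \]
By Cauchy's determinant formula,
\begin{equation} \label{eqn:vol}
d{\rm vol}=(2\pi)^d\,D\,dc\,d\la^d, \qquad
D(\om):=\det\left(\frac{\sqrt{\rho_i\rho_j}}{1-w_i\bar w_j}\right)=\prod_{i<j}(1-t_{ij}).
\end{equation}
We will also use the free action $\Omega(\om):=\sum_{k\geq1}k|\phi_k|^2\geq 0$. It satisfies
\begin{equation} \label{eqn:Omega}
e^{-\Omega}=\prod_i\rho_i\prod_{i<j}|1-w_i\bar w_j|^{2\ep_i\ep_j}.
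\end{equation}

\subsection{Model spaces}

We refer to \cite{GMR} for the following notions. Let $H^2\subset L^2(S^1)$ be the Hardy space, $P$ the orthogonal projection onto it, and $k_w=(1-\bar wz)^{-1}$ its reproducing kernel. Let $B_a=\prod_i(z-a_i)/(1-\bar a_iz)$. The {\it model space} $K_a=H^2\ominus B_aH^2$ has dimension $n$, and it is spanned by the $k_{a_i}$ if the $a_i$ are distinct. The projection onto $K_a$ is $P_a=P-B_aPB_a^{-1}$, which depends continuously on $a$. For the unit vector $\hat k_w=k_w/\|k_w\|$ we have
\begin{equation} \label{eqn:proj}
\|P_a\hat k_w\|^2=1-|B_a(w)|^2.
\end{equation}
Let $v_1\geq v_2\geq\cdots\geq v_{\min(n,m)}$ be the squared singular values of $P_a:K_b\to K_a$. These are the squared cosines of the {\it principal angles} between $K_a$ and $K_b$. Put
\[ T=T(a,b):=\Tr P_aP_b=\sum_j v_j, \qquad J:=\prod_{i,j}|1-a_i\bar b_j|^2. \]

\begin{lem} \label{lem:model}
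For the loop \eqref{eqn:loop} we have
\begin{align}
E(u)&=n+m-2T, \label{eqn:E}\\
|u_0|^2&=1+2T(a,b)-T((a,0),b)-T(a,(b,0)), \label{eqn:u0}\\
e^{-\Omega}D\,d\la^d&=\frac{\prod_j(1-v_j)}{J}\,|\Delta(a)|^2|\Delta(b)|^2\prod_{i=1}^d\frac{d^2w_i}{\pi}. \label{eqn:dens}
\end{align}
If $n=m$, then $e^{-\Omega}=\prod_jv_j$.
\end{lem}
{\bf Proof}:
In the Fourier basis one sees that $E(u)$ is the squared Hilbert-Schmidt norm of $Pu-uP$. Multiplying by unitary operators on both sides, we get
\[ E(u)=\|B_bPB_b^{-1}-B_aPB_a^{-1}\|_{HS}^2=\|P_a-P_b\|_{HS}^2, \]
which is equation \eqref{eqn:E}. Equation \eqref{eqn:u0} follows since $2|u_0|^2=E(zu)+E(\bar zu)-2E(u)$.

The Gram determinant of all the $k_{w_i}$ is the product of $\prod_j(1-v_j)$ and the Gram determinants of the $k_{a_i}$ and of the $k_{b_j}$. The Gram determinant of the $k_{a_i}$ is $|\Delta(a)|^2/\prod_{i,j}(1-a_i\bar a_j)$, and similarly for $b$. Together with equation \eqref{eqn:Omega}, this gives equation \eqref{eqn:dens}. If $n=m$, then $\prod_jv_j$ is $|\det((1-a_i\bar b_j)^{-1})|^2=|\Delta(a)\Delta(b)|^2/J$ divided by the same two Gram determinants. This quotient is $e^{-\Omega}$.
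$\Box$

For $\nu\geq0$ define
\[ j_\nu(s):=\sum_{k\geq0}\frac{s^k}{k!\,(\nu+1)_k}, \]
where $(\nu+1)_k$ is the rising factorial. The average of $\exp(2h\sqrt x\re u_0)$ over $c$ is $j_0(h^2x|u_0|^2)$. For a function $f$ of configurations and two variables $\ka_+,\ka_-$, we write
\[ \int_\delta f\,d\om:=\sum_{n,m\geq0}\frac{\ka_+^n\ka_-^m}{n!\,m!}\int_{\rho_1,\cdots,\rho_d>\delta}f\,d\la^d, \]
and we drop the subscript if $\delta=0$. By equations \eqref{eqn:vol} and \eqref{eqn:E},
\begin{equation} \label{eqn:ZF}
Z_\delta=\sqrt{2\pi\Lambda}\int_\delta F\,d\om\,\bigg|_{\ka_\pm=\ka e^{\pm i\theta}}, \qquad
F:=D\,e^{xT}j_0(h^2x|u_0|^2),
\end{equation}
with $\ka=\Lambda e^{-x/2}$. This series converges since $D\leq1$ and $T\leq d$.

\subsection{Random unitary matrices}

We will use three known results.

(R1) If $U$ is Haar distributed in $U(n+1)$, then the eigenvalues of its upper left $n\times n$ block, in random order, have density $\pi^{-n}|\Delta|^2$ on $\D^n$ (cf. \cite{ZS}).

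(R2) If $R$ is Haar distributed in $U(q)$ and $e$ is a unit vector, then the Verblunsky coefficients $\alpha_0,\cdots,\alpha_{q-2}$ of $(R,e)$ are independent, and $\alpha_k$ has density proportional to $(1-|\alpha|^2)^{q-k-2}$ on $\D$ (cf. \cite{KN}). Consequently
\[ |\det(e,Re,\cdots,R^{q-1}e)|^2=\prod_{k=0}^{q-2}(1-|\alpha_k|^2)^{q-1-k} \]
is a product of $q-1$ independent variables which are uniform on $[0,1]$.

(R3) A random matrix is {\it bi-invariant} if its law is preserved by left and right multiplication by unitary matrices. Let $M$ be a bi-invariant $(N+\nu)\times N$ matrix with fixed squared singular values $t_i$, and let $Y$ be a matrix of the same size with squared singular values $s_k$. The Berezin-Karpelevich formula (cf. \cite{BK} and \cite{GW}) says that
\begin{equation} \label{eqn:BK}
\E\,e^{2\re\Tr Y^*M}=\prod_{k=0}^{N-1}k!\,(\nu+1)_k\cdot\frac{\det(j_\nu(t_is_k))}{\Delta(t)\Delta(s)}.
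\end{equation}

\section{Computing the distribution of principal angles}
\label{sec:angles}

In this section $n=m+q$ with $q\geq0$, and $H\geq0$ is fixed. Consider the operator
\[ \mathcal{L}_\nu:=t\partial_t(t\partial_t+\nu)-Ht. \]
For $t\geq v>0$, let $G_\nu(t,v)$ be the solution of $\mathcal{L}_\nu G_\nu=0$ with $G_\nu=0$ and $t\partial_tG_\nu=1$ at $t=v$. Set $G_\nu(t,v)=0$ for $t<v$. This function is continuous, and it is $O(\log(t/v))$ for bounded $t\geq v$. For continuous $g$ which vanishes at $0$ like a positive power,
\begin{equation} \label{eqn:Green}
\mathcal{L}_\nu\int_0^tG_\nu(t,v)g(v)\frac{dv}{v}=g(t).
\end{equation}
Note that $\mathcal{L}_\nu\,j_\nu(st)=(s-H)\,t\,j_\nu(st)$, and that no non-zero solution of the homogeneous equation tends to $0$ as $t\to0$. Therefore
\begin{equation} \label{eqn:Gj}
\int_0^tG_\nu(t,v)j_\nu(sv)\,dv=\frac{j_\nu(st)-j_\nu(Ht)}{s-H}.
\end{equation}

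\begin{thm} \label{thm:angles}
Let $\sigma$ be a positive integer, $\nu=\sigma q$ and $v_0=1$. For every bounded measurable function $f$ of $v=(v_1,\cdots,v_m)$,
\begin{align*}
&\frac{1}{n!\,m!}\int_{\D^d}f(v)\,j_0(H|u_0|^2)\,e^{-\sigma\Omega}D\,d\la^d\\
&\qquad=\frac{1}{\sigma^q\,q!}\int_{1>v_1>\cdots>v_m>0}f(v)\,j_\nu(Hv_m)\prod_{k=1}^mG_\nu(v_{k-1},v_k)\,v_k^{\sigma}\,\frac{dv_k}{v_k}.
\end{align*}
\end{thm}

We will realize $P_a:K_b\to K_a$ as the fixed point of a random affine map, and find its law by a Kac-Rice argument. This requires the following three lemmas.

Let $U_1\in U(n+1)$ and $U_2\in U(m+1)$ be independent and Haar distributed. Let $A_1$ and $A_2$ be their upper left blocks of sizes $n$ and $m$, and denote the eigenvalues of these blocks by $\bar a_i$ and $\bar b_j$. This defines a random configuration. For an $n\times m$ matrix $X$, write
\begin{equation} \label{eqn:M}
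M(X):=U_1^*\begin{pmatrix}X&0\\0&1\end{pmatrix}U_2=\begin{pmatrix}X'&\xi\\ *&\mu\end{pmatrix},
\end{equation}
where $X'$ is $n\times m$. Let $\ell=\ell(M)$ be the squared distance from the last basis vector of $\C^{n+1}$ to the range of $M$. If $M$ has rank $m+1$ and $r$ is its last row, then
\begin{equation} \label{eqn:ell}
\ell=1-r(M^*M)^{-1}r^*=\frac{\det(M^*M-r^*r)}{\det(M^*M)}.
\end{equation}
Finally, define
\[ \mathcal{K}(X):=|\det(X,\xi,A_1^*\xi,\cdots,(A_1^*)^{q-1}\xi)|^2, \]
which means $|\det X|^2$ if $q=0$. Let $\mathcal{U}_X$ be the group of all $R\in U(n)$ with $RX=X$. For $R\in\mathcal{U}_X$, the substitution
\begin{equation} \label{eqn:subs}
U_1\mapsto(R\oplus1)U_1
\end{equation}
does not change $M(X)$.

\begin{lem} \label{lem:fixed}
Almost surely, the equation $X'=X$ has a unique solution $V$. Its squared singular values are $v_1,\cdots,v_m$, and $1>v_1>\cdots>v_m>0$. At $X=V$ we have $|\mu|=|u_0|$ and $\mathcal{K}=e^{-\Omega}$. If $q\geq1$, the average of $\mathcal{K}(V)^{\sigma-1}$ over the substitutions \eqref{eqn:subs} with $R\in\mathcal{U}_V$ is
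\[ \sigma^{1-q}\,\ell^{\,q(\sigma-1)}\prod_kv_k^{\sigma-1}. \]
\end{lem}
{\bf Proof}:
Write $U_1=\begin{pmatrix}A_1&\beta_1\\ e_1^*&\zeta_1\end{pmatrix}$. Since $A_1^*A_1+e_1e_1^*=1$ and $A_1^k\to0$, the map $\mathcal{O}_1y:=e_1^*(1-zA_1)^{-1}y$ is an isometry from $\C^n$ to $H^2$. It intertwines $A_1$ with the backward shift, whose eigenvector for the eigenvalue $\bar a_i$ is $k_{a_i}$. So its range is $K_a$. The map $(y,\zeta)\mapsto z\mathcal{O}_1y+\zeta$ is an isometry on $\C^{n+1}$, and its composition with $U_1$ is the row $(\mathcal{O}_1,\Theta_1)$, where $\Theta_1=z\mathcal{O}_1\beta_1+\zeta_1$. Thus $\Theta_1$ is a unit vector orthogonal to $K_a$. It is also orthogonal to $zB_aH^2$. Hence it equals $B_a$ up to a constant phase.

Defining $\mathcal{O}_2$ and $\Theta_2$ from $U_2$ in the same way and setting $V:=\mathcal{O}_1^*\mathcal{O}_2$, we obtain
\[ M(V)=(\mathcal{O}_1,\Theta_1)^*(\mathcal{O}_2,\Theta_2). \]
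So $V'=V$, $\xi=\mathcal{O}_1^*\Theta_2$ and $|\mu|=|u_0|$, and $V$ represents $P_a:K_b\to K_a$ in orthonormal bases. The linear part of $X\mapsto X-X'$ is $X\mapsto X-A_1^*XA_2$. Its real Jacobian is $J\neq0$, so the fixed point is unique.

For distinct points we have $v_1<1$ since the kernels are independent, and $v_m>0$ since a Cauchy matrix has full rank. The discriminant of $V^*V$ is real analytic on the connected set of such configurations. It is non-zero if the pairs $(a_k,b_k)$ have different hyperbolic diameters, and these pairs and the remaining points are sufficiently far from each other. So the $v_k$ are almost surely distinct.

Adding $q$ zeros to $b$ does not change $\Omega$, and it enlarges $K_b$ by the orthonormal vectors $\Theta_2,z\Theta_2,\cdots,z^{q-1}\Theta_2$. We have $\mathcal{O}_1^*z^k\Theta_2=(A_1^*)^k\xi$. Hence the last assertion of Lemma \ref{lem:model}, which extends to repeated points by continuity, gives $\mathcal{K}(V)=e^{-\Omega}$.

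Now assume $q\geq1$. Let $Q$ be the projection onto the $q$-dimensional space $\mathcal{N}=\ker V^*$. Put $\xi_0=Q\xi$ and $C=QA_1^*|_{\mathcal{N}}$. Since $\det(M^*M)=\det(V^*V)$, equation \eqref{eqn:ell} shows that $|\xi_0|^2=\ell$. The upper left block of $U_1^*(V\oplus1)=M(V)U_2^*$ reads $A_1^*V=VA_2^*+\xi\beta_2^*$. So $QA_1^*y-CQy\in\C\xi_0$ for all $y$, and column operations give
\begin{equation} \label{eqn:Krylov}
\mathcal{K}(V)=\prod_kv_k\cdot|\det{}_{\mathcal{N}}(\xi_0,C\xi_0,\cdots,C^{q-1}\xi_0)|^2.
\end{equation}
If $y\in\mathcal{N}$ is orthogonal to $\xi_0$, then $M(V)^*(y,0)=0$. This means that $V^*A_1y=0$ and $e_1^*y=0$, so $|C^*y|=|y|$. Since $C$ is a contraction, $CC^*$ is the identity on $\xi_0^\perp$. By polar decomposition there is a unitary operator $R_0$ on $\mathcal{N}$ such that $C-R_0$ has range in $\C\xi_0$.

The substitution \eqref{eqn:subs} replaces $C$ by $CR^*$ in equation \eqref{eqn:Krylov}. By column operations again, we may replace $CR^*$ by $R_0R^*$, which is Haar distributed on the unitary group of $\mathcal{N}$. The last assertion now follows from (R2).
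$\Box$

\begin{lem} \label{lem:KR}
Let $\chi$ be a continuous compactly supported probability density on the space of complex $n\times m$ matrices, and let $\chi_\eta(X)=\eta^{-2nm}\chi(X/\eta)$. For every bounded continuous function $\psi$,
\[ \E\,\frac{\psi(U_1,U_2,V)}{J}=\lim_{\eta\to0}\int\E\left[\psi(U_1,U_2,X)\,\chi_\eta(X-X')\right]dX. \]
\end{lem}
{\bf Proof}:
For fixed $U_1$ and $U_2$, the integral over $X$ tends to $\psi(U_1,U_2,V)/J$ and is bounded by $\sup|\psi|/J$. So it suffices to show that $\E J^{-1}<\infty$. Expand $\prod(1-a_i\bar b_j)^{-1}=\sum_ps_p(a)s_p(\bar b)$ in Schur polynomials, where $p$ runs over partitions with at most $m$ parts. By (R1), the $s_p(a)$ are orthogonal and $\E|s_p(a)|^2=n!\prod_{i=1}^n(p_i+n-i+1)^{-1}$. Hence
\[ \E J^{-1}\leq n!\,m!\sum_p\prod_{i=1}^m(p_i+1)^{-2}<\infty. \]
$\Box$

\begin{lem} \label{lem:corner}
Let $M$ be a bi-invariant $(n+1)\times(m+1)$ matrix with squared singular values $t_0>\cdots>t_m>0$, divided into blocks as in equation \eqref{eqn:M}. Let $v'_1\geq\cdots\geq v'_m$ be the squared singular values of $X'$. Assume that $\nu\geq q\geq1$ is an integer, or that $\nu=q=0$. Then the law of $v'$, weighted by $j_0(H|\mu|^2)\,\ell^{\,\nu-q}$, has the density
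\[ p(v';t)=C_{q,\nu}\,\frac{\Delta(v')}{\Delta(t)}\,
\det\big(G_\nu(t_i,v'_1),\cdots,G_\nu(t_i,v'_m),\,j_\nu(Ht_i)\big)_{0\leq i\leq m}, \]
where $C_{0,0}=n!\,m!$ and $C_{q,\nu}=n!\,m!/((q-1)!\,\nu)$ for $q\geq1$.
\end{lem}
{\bf Proof}:
First assume $\nu=q$. The weighted law of $X'$ is bi-invariant and compactly supported, so it is determined by its Laplace transform. Since the last column of $M$ can be multiplied by any phase, the weight may be replaced by $\exp(2\sqrt H\re\mu)$. Thus the Laplace transform at a matrix $Y'$ with squared singular values $s_1,\cdots,s_m$ is given by equation \eqref{eqn:BK} with $N=m+1$ and $Y=Y'\oplus\sqrt H$.

On the other hand, let us integrate the right hand side of equation \eqref{eqn:BK}, for $N=m$ and the arguments $v'$ and $s$, against $p(v';t)$. The factor $\Delta(v')$ cancels. By Andr\'eief's identity and equation \eqref{eqn:Gj}, the integral of the product of the two determinants is
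\[ \frac{\det\big(j_\nu(s_1t_i),\cdots,j_\nu(s_mt_i),\,j_\nu(Ht_i)\big)}{\prod_k(s_k-H)}. \]
We have $\Delta(s)\prod_k(s_k-H)=\Delta(s_1,\cdots,s_m,H)$ and $C_{q,q}=m!\,(q+1)_m$. So the two Laplace transforms agree, which proves the case $\nu=q$.

Now let $\nu>q\geq1$. Write $M=S(M^*M)^{1/2}$. Then $S$ is a uniformly distributed isometry independent of $M^*M$, and the law of $M^*M$ does not depend on $q$. The last row $y$ of $S$ has density
\[ \frac{(m+q)!}{\pi^{m+1}(q-1)!}\,(1-|y|^2)^{q-1} \]
on the unit ball of $\C^{m+1}$. Moreover $\ell=1-|y|^2$, and $v'$ and $\mu$ are functions of $M^*M$ and $y$ which do not involve $q$. So inserting $\ell^{\,\nu-q}$ is the same as replacing $q$ by $\nu$ and multiplying by $\frac{n!\,(\nu-1)!}{(q-1)!\,(m+\nu)!}$. The product of this number and $m!\,(\nu+1)_m$ is $C_{q,\nu}$.
$\Box$

{\bf Proof of Theorem \ref{thm:angles}}:
By Lemma \ref{lem:fixed}, we may assume that $f$ is continuous with compact support in $\{1>v_1>\cdots>v_m>0\}$. In this proof $v$ denotes the squared singular values of $X$. By (R1), equation \eqref{eqn:dens} and Lemma \ref{lem:fixed}, $n!\,m!$ times the left hand side of the theorem is $\E[\psi(U_1,U_2,V)/J]$, where
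\[ \psi=f(v)\prod_k(1-v_k)\cdot j_0(H|\mu|^2)\,\mathcal{K}(X)^{\sigma-1}. \]
For fixed $X$, the substitutions \eqref{eqn:subs} preserve the Haar measure and $X'$. So the right hand side of Lemma \ref{lem:KR} does not change if $\psi$ is replaced by its average over $\mathcal{U}_X$, which is again continuous. The same is then true for the left hand side. By Lemmas \ref{lem:fixed} and \ref{lem:model}, we can therefore replace $\psi$ by
\[ \tilde\psi=C_q\,f(v)\prod_k(1-v_k)v_k^{\sigma-1}\cdot j_0(H|\mu|^2)\,\ell^{\,\nu-q}, \]
where $C_0=1$ and $C_q=\sigma^{1-q}$ for $q\geq1$.

We now apply Lemma \ref{lem:KR} to $\tilde\psi$. For fixed $X$, the matrix $M(X)$ is bi-invariant with $t=(1,v_1,\cdots,v_m)$. The image of the Lebesgue measure $dX$ has density $g(v)={\rm const}\cdot\Delta(v)^2\prod_kv_k^q$. So by Lemma \ref{lem:corner}, the weighted law of $X'$ has Lebesgue density $p(v';t)/g(v')$. This is jointly continuous in $(X,X')$ near the diagonal, over the support of $f$. Letting $\eta\to0$, the two factors $g$ cancel and we get
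\[ \E\,\frac{\tilde\psi}{J}=C_q\int f(v)\prod_k(1-v_k)v_k^{\sigma-1}\cdot p(v;(1,v))\,dv. \]
For $t=(1,v)$ we have $\Delta(t)=\Delta(v)\prod_k(1-v_k)$. The matrix in $p(v;(1,v))$ is upper triangular, because $G_\nu(v_i,v_k)=0$ for $i\geq k$. Its determinant is $j_\nu(Hv_m)\prod_kG_\nu(v_{k-1},v_k)$. Since $C_qC_{q,\nu}=n!\,m!/(\sigma^qq!)$, this is the desired formula.
$\Box$

\section{Differential constraint for the partition function}
\label{sec:constraint}

In this section we first use the factor $e^{-\sigma\Omega}$, instead of $\delta$, to suppress small instantons. An auxiliary free boson plays a similar role in \cite{Lu}. For $\sigma>0$ and $x,h\in\C$, define
\[ z_{n,m}(x):=\frac{1}{n!\,m!}\int_{\D^d}Fe^{-\sigma\Omega}d\la^d, \qquad
\mathcal{Z}_\sigma(x):=\sum_{n,m\geq0}z_{n,m}(x)\,\ka_+^n\ka_-^m. \]
We regard $\mathcal{Z}_\sigma$ as a formal series in $\ka_\pm$. We set $z_{n,m}=0$ if $n<0$ or $m<0$, and write $\vartheta=x\partial_x$.

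\begin{pro} \label{pro:sigma}
For all $\sigma>0$ the integrals $z_{n,m}$ converge absolutely, and
\begin{equation} \label{eqn:rec}
\big((\vartheta+\sigma n)(\vartheta+\sigma m)-h^2x\big)z_{n,m}=e^xz_{n-1,m-1}, \qquad
z_{n,m}(0)=\frac{1}{\sigma^{n+m}\,n!\,m!}.
\end{equation}
\end{pro}
{\bf Proof}:
By the symmetry $u\mapsto\bar u$ we may assume $n\geq m$. First let $\sigma$ be an integer, $x>0$ and $h$ real. Apply Theorem \ref{thm:angles} with $H=h^2x$ and $f=\exp(x\sum_k v_k)$, and multiply all $v_k$ by $x$. We obtain
\[ x^{\sigma m}z_{n,m}(x)=\frac{1}{\sigma^qq!}\int_{v_0=x>v_1>\cdots>v_m>0}j_\nu(h^2v_m)\prod_{k=1}^mG_\nu(v_{k-1},v_k)\,e^{v_k}v_k^\sigma\,\frac{dv_k}{v_k}, \]
where $G_\nu$ now corresponds to $H=h^2$. By equation \eqref{eqn:Green},
\[ \big(\vartheta(\vartheta+\sigma q)-h^2x\big)\big(x^{\sigma m}z_{n,m}\big)=e^xx^{\sigma m}z_{n-1,m-1}. \]
This is the first equation in \eqref{eqn:rec}. The second one is clear for $m=0$, and it follows for $m>0$ by setting $x=0$ in the first.

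Equations \eqref{eqn:rec} determine all Taylor coefficients of $z_{n,m}$ in $x$ and $h^2$ recursively. They express each coefficient as a rational function of $\sigma$ which is bounded for $\re\sigma\geq1$ and has poles only in $(-\infty,0]$. By the definition of $F$, the same coefficient is the Laplace transform in $\sigma$ of a positive measure on $[0,\infty)$, and this transform converges at $\sigma=1$. Two bounded analytic functions on $\re\sigma>1$ which agree at the integers are equal. By Landau's theorem (cf. \cite[Chapter II]{Wi}), the Laplace transform of a positive measure is singular at its abscissa of convergence. So the integrals converge, and equal these rational functions, for all $\sigma>0$. Since $T$ and $u_0$ are bounded, $z_{n,m}$ is entire in $x$ and $h$, and the proposition follows.
$\Box$

To return to the cutoff $\delta$, define
\[ \widehat F(\om):=\sum_{S\subset\om}(-1)^{|\om\setminus S|}F(S), \qquad \text{so that} \quad F(\om)=\sum_{S\subset\om}\widehat F(S). \]
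For any function $g$ with $|g|\leq1$, splitting a configuration into $S$ and its complement gives
\begin{equation} \label{eqn:split}
\int_\delta Fg\,d\om=\int_\delta\int_\delta\widehat F(\om)\,g(\om\cup\om')\,d\om'\,d\om.
\end{equation}
The next two propositions are proved in sections \ref{sec:bound} and \ref{sec:Mayer}.

\begin{pro} \label{pro:bound}
For $x$ and $h$ in a compact set, there is a constant $C$ such that for all $d\geq1$ and all choices of signs,
\[ \int_{\D^d}|\widehat F|\,d\la^d\leq(C\log(d+2))^d. \]
\end{pro}

It follows that $\mathcal{Z}(x):=\int\widehat F\,d\om$ is an entire function of $\ka_+,\ka_-,x,h$. Since $\int_\delta1\,d\om=\delta^{-\ka_+-\ka_-}$, equation \eqref{eqn:split} with $g=1$ shows that
\begin{equation} \label{eqn:ren}
\lim_{\delta\to0}\delta^{\ka_++\ka_-}\int_\delta F\,d\om=\mathcal{Z}(x)
\end{equation}
locally uniformly in all four variables.

\begin{pro} \label{pro:Mayer}
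As $\sigma\to0$, each coefficient of the series $\mathcal{Z}_\sigma(x)/\mathcal{Z}_\sigma(0)$ in $\ka_\pm$ tends to the corresponding coefficient of $\mathcal{Z}(x)/\mathcal{Z}(0)$, locally uniformly in $x$.
\end{pro}

\begin{thm} \label{thm:constraint}
The function $\mathcal{Z}$ satisfies
\begin{equation} \label{eqn:constraint}
\big((\vartheta+\ka_+)(\vartheta+\ka_-)-h^2x-\ka_+\ka_-e^x\big)\,\mathcal{Z}=0, \qquad
\mathcal{Z}(0)=\frac{e^{-\gamma(\ka_++\ka_-)}}{\Gamma(1+\ka_++\ka_-)}.
\end{equation}
\end{thm}
{\bf Proof}:
Let $s=\ka_++\ka_-$ and $N_\pm=\ka_\pm\partial/\partial\ka_\pm$. By Proposition \ref{pro:sigma}, $\mathcal{Z}_\sigma(0)=e^{s/\sigma}$, and $\mathcal{Z}_\sigma(x)/\mathcal{Z}_\sigma(0)$ is annihilated by
\[ (\vartheta+\ka_++\sigma N_+)(\vartheta+\ka_-+\sigma N_-)-h^2x-\ka_+\ka_-e^x. \]
Letting $\sigma\to0$ in each coefficient and using Proposition \ref{pro:Mayer}, we get the first equation.

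At $x=0$ we have $F=D$. So $\int_\delta F\,d\om$ is the Fredholm determinant $\det(1+sK)$, where $K$ has the kernel $(1-w\bar w')^{-1}$ on $\{|w|^2<1-\delta\}$ with the measure $d^2w/\pi$ (compare the appendix of \cite{LW}). The non-zero eigenvalues of $K$ are $(1-\delta)^k/k$ for $k\geq1$, with eigenfunctions $w^{k-1}$, and their sum is $-\log\delta$. By equation \eqref{eqn:ren},
\[ \mathcal{Z}(0)=\prod_{k\geq1}\Big(1+\frac sk\Big)e^{-s/k}=\frac{e^{-\gamma s}}{\Gamma(1+s)}. \]
$\Box$

{\bf Proof of Theorem \ref{thm:main}}:
Let $\ka_\pm=\ka e^{\pm i\theta}$ and $s=2\ka\cos\theta$. Then
\[ (\vartheta+\ka_+)(\vartheta+\ka_-)=(\vartheta+s/2)^2+\ka^2\sin^2\theta. \]
So equation \eqref{eqn:constraint} says that $x^{s/2}\mathcal{Z}(x)$ solves equation \eqref{eqn:ODE} with $x=e^y$. For a series $\sum_kc_kx^k$, the constraint reads
\[ k(k+s)c_k=h^2c_{k-1}+\ka^2\sum_{l=1}^k\frac{c_{k-l}}{l!}, \qquad k\geq 1. \]
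If $s$ is not a negative integer, the series is therefore determined by $c_0$, and $x^{s/2}\mathcal{Z}(x)=\mathcal{Z}(0)\Psi_-(\log x)$. The theorem follows from equations \eqref{eqn:ZF} and \eqref{eqn:ren}. The remaining values of $s$ are covered by the continuity of $\mathcal{Z}$.
$\Box$

{\bf Proof of Corollary \ref{cor:LZ}}:
Write the potential in equation \eqref{eqn:ODE} as $f+g$ with $f=\ka^2\exp(e^y)$. At $y=\log x$ we have $f^{1/2}=\Lambda$, and a primitive of $f^{1/2}$ is $\ka\,{\rm Ei}(x/2)$. The functions $f^{-1/4}(f^{-1/4})''$ and $gf^{-1/2}$ are absolutely integrable at $+\infty$. By the Liouville-Green theorem (cf. \cite[Chapter 6, Theorem 2.1]{Ol}), there are solutions
\[ \Psi_+\sim\sqrt{\pi}\,\Lambda^{-1/2}e^{-\ka{\rm Ei}(x/2)}, \qquad \Phi\sim\Lambda^{-1/2}e^{\ka{\rm Ei}(x/2)}, \]
whose logarithmic derivatives in $y$ are asymptotic to $-\Lambda$ and $\Lambda$. These estimates are locally uniform in $h$. In particular $\Psi_+\Phi'-\Phi\Psi_+'=2\sqrt\pi$. Expanding any solution $\Psi$ in the basis $\Psi_+,\Phi$, we find
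\[ \lim_{x\to\infty}\sqrt{2\pi\Lambda}\,e^{-\ka{\rm Ei}(x/2)}\,\Psi(\log x)=\frac{1}{\sqrt2}\,(\Psi_+\Psi'-\Psi\Psi_+'). \]
We apply this to $\Psi=\Psi_-/\Gamma(1+2\ka\cos\theta)$. Since $e^{-L}=\delta^2\cdot e^{2\gamma}x\cdot2e^\gamma\ka^2$, equation \eqref{eqn:limit} follows from Theorem \ref{thm:main}.
$\Box$

{\bf Proof of Corollary \ref{cor:LW}}:
By equation \eqref{eqn:ZF}, $x\langle|u_0|^2\rangle$ is the derivative of $\log Z_\delta$ with respect to $h^2$ at $h=0$. Both limits in equation \eqref{eqn:limit} are locally uniform limits of entire functions of $h$, so they commute with this derivative.

If $h=0$ and $\cos\theta>0$, the potential in equation \eqref{eqn:ODE} is positive, and $\Psi_-$ is positive and increasing. So it is not a multiple of the decaying solution $\Psi_+$, and $Z_{LZ}\neq0$. The last assertion holds because $Z_{LZ}$ is periodic and real analytic in $\theta$.
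$\Box$

\begin{rem}
The relation $\ka=\Lambda e^{-x/2}$ can be compared, informally, with perturbation theory. At $\theta=h=0$, the mean number of points of a configuration is $\Lambda\partial_\Lambda\log Z_\delta$. Apart from small instantons, the leading term of $\log Z_\delta$ is $\ka\,{\rm Ei}(x/2)\sim2\Lambda/x$. So the number of active modes is of order $\Lambda'=\Lambda/x$, and $\ka=\Lambda'g_0^{-1}e^{-1/(2g_0)}$. This is the two-loop relation quoted in \cite{LZ}.
\end{rem}

\section{Estimates for small instantons}
\label{sec:est}

Throughout this section, $C$ denotes constants which may change from line to line and which are locally uniform in $x$ and $h$.

\subsection{The bound for $\widehat F$}
\label{sec:bound}

The number $\tau_i:=\rho_i+\sum_{j\neq i}t_{ij}$ measures how strongly $w_i$ interacts with the other points and with the origin.

\begin{lem} \label{lem:pointwise}
For $d\geq 1$ we have $|\widehat F(\om)|\leq C^d\prod_{i=1}^d\min(1,(d\tau_i)^{1/4})$.
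\end{lem}
{\bf Proof}:
Let $R_i=(12d\tau_i)^{-1/4}$ and $I=\{i\mid R_i\geq2\}$. Fix a subset $S$ of the complement of $I$. We will construct a holomorphic function $F_S(s)$ on the polydisc $\{|s_i|\leq R_i,\ i\in I\}$ such that $|F_S|\leq C^d$, and such that its value at the indicator vector of any $I'\subset I$ is $F(S\cup I')$.

Let $\mathcal{N}_\pm$ be the span of the kernels of the points of $S$ with sign $\pm$, and let $I_\pm$ be the part of $I$ with sign $\pm$. Let $Y_\pm:\mathcal{N}_\pm\oplus\C^{I_\pm}\to H^2$ be the map which is the inclusion on $\mathcal{N}_\pm$ and sends the basis vectors to the $\hat k_{w_i}$. Write
\[ Y_\ep^*Y_{\ep'}=\mathsf{G}^0_{\ep\ep'}+\mathsf{G}^1_{\ep\ep'}. \]
Here $\mathsf{G}^0_{\ep\ep}$ is the identity, and for $\ep\neq\ep'$, $\mathsf{G}^0_{\ep\ep'}$ is the projection $\mathcal{N}_{\ep'}\to\mathcal{N}_\ep$ extended by zero. So $\mathsf{G}^1_{\ep\ep'}$ consists of the inner products of different $\hat k_{w_i}$, and of their projections to $\mathcal{N}_\pm$. The former have squared modulus $t_{ij}$. By equation \eqref{eqn:proj}, the latter have squared norm of the form $1-\prod_j(1-t_{ij})$, which is at most $\tau_i$.

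Let $\mathsf{G}_{\ep\ep'}(s)$ be obtained by multiplying the $i$-th row and the $i$-th column of $\mathsf{G}^1_{\ep\ep'}$ by $s_i$ for all $i\in I$, and adding $\mathsf{G}^0_{\ep\ep'}$. On the polydisc,
\[ \|\mathsf{G}_{\ep\ep'}(s)-\mathsf{G}^0_{\ep\ep'}\|_{HS}^2
\leq\sum_{i\neq j\in I}R_i^2R_j^2t_{ij}+2\sum_{i\in I}R_i^2\tau_i\leq3\sum_{i\in I}R_i^4\tau_i\leq\frac14. \]
Hence
\[ T(s):=\Tr\big(\mathsf{G}_{++}(s)^{-1}\,\mathsf{G}_{+-}(s)\,\mathsf{G}_{--}(s)^{-1}\,\mathsf{G}_{-+}(s)\big) \]
is holomorphic and $|T(s)|\leq9(d+1)$. The projection onto the range of $Y_\pm$ is $Y_\pm(Y_\pm^*Y_\pm)^{-1}Y_\pm^*$, and setting $s_i=0$ decouples the $i$-th coordinate. So at the indicator vector of $I'$, the value of $T(s)$ is $T(S\cup I')$.

The same bounds hold if $k_0=1$ is added to $\mathcal{N}_+$ or to $\mathcal{N}_-$, because of the term $\rho_i$ in $\tau_i$. By equation \eqref{eqn:u0}, this gives an interpolation of $|u_0|^2$ which is bounded by $Cd$. Finally, the construction for all points together, ignoring the signs, gives a matrix $\mathsf{G}(s)$ of norm at most $3/2$ such that $D(S)\det\mathsf{G}(s)$ interpolates $D$. Substituting these three interpolations into the definition of $F$, we obtain $F_S$.

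For a holomorphic function $g$ on $|s|\leq R$ with $R\geq2$, Cauchy's formula gives $|g(1)-g(0)|\leq2R^{-1}\sup|g|$. Applying this in each variable, we get
\[ \Big|\sum_{I'\subset I}(-1)^{|I'|}F(S\cup I')\Big|\leq C^d\prod_{i\in I}R_i^{-1}. \]
There are at most $2^d$ choices of $S$, and $d\tau_i>1/192$ for $i\notin I$. This proves the lemma.
$\Box$

{\bf Proof of Proposition \ref{pro:bound}}:
Fix $\rho_1,\cdots,\rho_d$, and let the arguments of the points be independent and uniform. Let $\mathcal{E}_{ij}$ be the event that the arguments of $w_i$ and $w_j$ are at distance at most $\rho_i^{1/4}$ on the circle. Its probability is at most $\rho_i^{1/4}$, and on its complement $t_{ij}\leq C\rho_i^{1/2}$. Therefore
\begin{equation} \label{eqn:minbound}
\min(1,(d\tau_i)^{1/4})\leq Cd\rho_i^{1/8}+\sum_{j\neq i}{\bf 1}_{\mathcal{E}_{ij}}.
\end{equation}
Let $S$ be a set of indices, and choose $j(i)\neq i$ for each $i\in S$. The cycles of the graph with edges $i\to j(i)$ are disjoint and have length at least two. Delete from each cycle an edge $i\to j(i)$ with the largest $\rho_i$. What remains is a forest, so the corresponding events are independent. It follows that
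\[ {\rm Prob}\Big(\bigcap_{i\in S}\mathcal{E}_{i\,j(i)}\Big)\leq\prod_{i\in S}\rho_i^{1/8}. \]
Now use inequality \eqref{eqn:minbound} for those $i$ with $\rho_i\leq d^{-8}$, use the bound $1$ for the other $i$, and expand the product. By Lemma \ref{lem:pointwise}, the average of $|\widehat F|$ over the arguments is at most $C^d\prod_i\min(1,d\rho_i^{1/8})$. The proposition follows since
\[ \int_0^1\min(1,d\rho^{1/8})\frac{d\rho}{\rho}=8+8\log d. \]
$\Box$

\subsection{The limit $\sigma\to0$}
\label{sec:Mayer}

{\bf Proof of Proposition \ref{pro:Mayer}}:
We use a Mayer expansion (cf. \cite{Ru}). All series are formal in $\ka_\pm$, so only finitely many graphs contribute to each coefficient. By equation \eqref{eqn:Omega},
\[ e^{-\sigma\Omega}=\prod_i\rho_i^\sigma\prod_{i<j}(1+f_{ij}), \qquad
f_{ij}=e^{2\sigma\ep_i\ep_jl_{ij}}-1, \quad l_{ij}=\log|1-w_i\bar w_j|. \]
Let $\delta>0$ and take $g=e^{-\sigma\Omega}$ in equation \eqref{eqn:split}. We keep the factor $e^{-\sigma\Omega(\om)}$, and expand the remaining factors $1+f_{ij}$ as a sum over graphs on $\om\cup\om'$ with no edges inside $\om$. The components which do not meet $\om$ add up to the factor $\int_\delta e^{-\sigma\Omega}d\om'$. Hence
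\begin{equation} \label{eqn:Mayer}
\frac{\int_\delta Fe^{-\sigma\Omega}d\om}{\int_\delta e^{-\sigma\Omega}d\om}
=\int_\delta\widehat F(\om)e^{-\sigma\Omega(\om)}\int_\delta\sum_{\mathcal{G}}\prod_{ij\in\mathcal{G}}f_{ij}\prod_{i\in\om'}\rho_i^\sigma\;d\om'\,d\om,
\end{equation}
where $\mathcal{G}$ runs over the graphs in which every vertex of $\om'$ is connected to $\om$.

We claim that a graph with $p\geq1$ vertices in $\om'$ contributes $O(\sigma)$ to the inner integral, uniformly in $\om$ and $\delta$. As a function of the argument of either point, $l_{ij}$ has mean zero, and the mean of $e^{|l_{ij}|/2}$ is bounded by an absolute constant. So as $\sigma\to0$, each $L^r$ norm of $f_{ij}$ with $r<\infty$ is $O(\sigma)$, while the mean of $f_{ij}$ is $O(\sigma^2)$.

The graph has $e\geq p$ edges, and each of them has an end in $\om'$. By H\"older's inequality, the average of $\prod f_{ij}$ over the arguments in $\om'$ is $O(\sigma^e)$. If $e=p$, the graph becomes a tree when $\om$ is contracted to one vertex, so some vertex of $\om'$ has degree one. Integrating over its argument first gains another factor $\sigma$. Thus the average is $O(\sigma^{p+1})$ in all cases. Each of the $p$ radial integrals contributes at most $\int_0^1\rho^{\sigma-1}d\rho=1/\sigma$. This proves the claim.

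Since $0\leq\Omega(\om)<\infty$ and $\widehat F$ is integrable, each coefficient of the series \eqref{eqn:Mayer} differs from that of $\int_\delta\widehat F\,d\om$ by a quantity which tends to $0$ with $\sigma$, uniformly in $\delta$. All these coefficients are bounded uniformly in $\delta$ and small $\sigma$, and locally uniformly in $x$. We divide equation \eqref{eqn:Mayer} by its value at $x=0$, which has constant term $1$. The denominator on the left hand side cancels. Letting first $\delta\to0$, which is allowed by Proposition \ref{pro:sigma}, and then $\sigma\to0$, we obtain the convergence for each $x$. It is locally uniform by Vitali's theorem.
$\Box$

\appendix

\section{The free action}
\label{sec:GFF}

In this appendix we test the measure in equation \eqref{eqn:Zdef} on the free action $\sigma\Omega$, for which the functional integral has a standard meaning. The result is not used in the proofs above.

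\begin{pro}
Fix $\sigma>0$. Consider the probability measure on $\bigcup_{n,m}\mathcal{R}_{n,m}$ which is proportional to $(\Lambda/2\pi)^{n+m}e^{-\sigma\Omega}d{\rm vol}$. As $\Lambda\to\infty$, the variables $\phi_1,\phi_2,\cdots$ converge in finite dimensional distributions to independent centered complex Gaussian variables with $\E|\phi_k|^2=1/(\sigma k)$.
\end{pro}
{\bf Proof}:
The total mass is finite by Proposition \ref{pro:sigma}. Let $y_i=(\partial\phi_l/\partial w_i)_{l\geq1}=(\ep_iw_i^{l-1})_{l\geq 1}$, and let $\Pi$ be the projection of $\ell^2$ onto the span of the $y_i$. Let $e_k$ be the $k$-th basis vector of $\ell^2$. We claim that for a smooth function $f$ of finitely many $\phi_l$ with bounded first derivatives,
\begin{equation} \label{eqn:Ward}
\E\sum_l(\Pi e_k)_l\frac{\partial f}{\partial\phi_l}=\sigma k\,\E\,\bar\phi_kf.
\end{equation}

Write $\Pi e_k=\sum_iX^iy_i$ and consider the vector field $X=\sum_iX^i\partial/\partial w_i$. Then $X\phi_l=(\Pi e_k)_l$. Since $(l\phi_l)_l=\sum_iw_iy_i$ lies in the range of $\Pi$, we have $X\Omega=k\bar\phi_k$. Let $g$ be the Gram matrix of the $y_i$. Then $X^i\det g=\sum_j{\rm cof}(g)_{ij}\,\ep_j\bar w_j^{k-1}$. Each column of $g$ is a gradient with respect to $w$, so $\sum_i\partial\,{\rm cof}(g)_{ij}/\partial w_i=0$. Thus $X$ is divergence free for the volume, and equation \eqref{eqn:Ward} follows by integration by parts, provided that there is no boundary term.

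To check this, let $B$ be the Blaschke product of all the points, and let $B_i$ be the same product without $w_i$. The basis dual to the $k_{w_i}$ is $\rho_iB_ik_{w_i}/B_i(w_i)$. So $|X^i|\leq k\rho_i/|B_i(w_i)|$, and hence $D|X^i|\leq k\rho_i$. Cutting off smoothly at $\rho_i\approx\delta$ therefore gives an error bounded by a constant times $\int e^{-\sigma\Omega}d\la^d$, taken over the region where all $\rho_j\geq\delta$ and some $\rho_i\leq2\delta$. By the Cauchy-Schwarz inequality,
\[ \Big(\sum_j\ep_j\log|1-w_j\bar w_i|\Big)^2\leq\Big|\sum_l\phi_l\bar w_i^l\Big|^2\leq\Omega\,\log(1/\rho_i). \]
For small $\delta$, this gives $\Omega\geq\frac15\log(1/\delta)$ unless $|1-w_j\bar w_i|<\delta^{1/(2d)}$ for some $j\neq i$. The latter condition confines $\arg w_i$ to a set of measure $O(\delta^{1/(2d)})$. So for fixed $d$ the error is $O(\delta^{c}\log^d(1/\delta))$ with $c>0$, which proves equation \eqref{eqn:Ward}.

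Next, $\|(1-\Pi)e_k\|^2$ is the sum of the squared moduli of the first $k$ Taylor coefficients of $B$. So it is at most a constant times $\mathcal{I}:=\int_{|w|<1/2}|B|^2d^2w$. Let $N$ be the number of points in $\{|w|<1/2\}$. If $N>N_0$, then $\mathcal{I}\leq(4/5)^{2N_0}$. Adding a point $w$ with sign $\pm$ multiplies $De^{-\sigma\Omega}$ by $|B(w)|^2(1-|w|^2)^\sigma r^{\pm1}$ for some $r>0$, and $r+r^{-1}\geq2$. Hence
\[ N_0+1\geq\E[N\,{\bf 1}_{N\leq N_0+1}]\geq c\Lambda\,\E[\mathcal{I}\,{\bf 1}_{N\leq N_0}], \]
where $c>0$ depends only on $\sigma$. Since $N_0$ is arbitrary, $\E\,\mathcal{I}\to0$ as $\Lambda\to\infty$.

Taking $f=\phi_k$ in equation \eqref{eqn:Ward} gives $\E|\phi_k|^2\leq1/(\sigma k)$. So the laws are tight, and every limit law satisfies $\E\,\partial f/\partial\phi_k=\sigma k\,\E\,\bar\phi_kf$ for bounded $f$ as above. For $f=\exp(i\re\sum_l\bar c_l\phi_l)$, these equations determine the characteristic function, which is that of the stated Gaussian law.
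$\Box$

\begin{thebibliography}{FKLS}

\bibitem[AES]{AES} V. Ambegaokar, U. Eckern and G. Sch\"on, {\it Quantum dynamics of tunneling between superconductors}, Phys. Rev. Lett. 48 (1982), 1745.

\bibitem[BLZ]{BLZ} V. Bazhanov, S. Lukyanov and A. Zamolodchikov, {\it Spectral determinants for Schr\"odinger equation and Q-operators of conformal field theory}, J. Stat. Phys. 102 (2001), 567--576.

\bibitem[BAL]{BAL} I. Beloborodov, A. Andreev and A. Larkin, {\it Two-loop approximation in the Coulomb blockade problem}, Phys. Rev. B 68 (2003), 024204.

\bibitem[BK]{BK} F. Berezin and F. Karpelevich, {\it Zonal spherical functions and Laplace operators on some symmetric spaces}, Dokl. Akad. Nauk SSSR 118 (1958), 9--12.

\bibitem[DT]{DT} P. Dorey and R. Tateo, {\it Anharmonic oscillators, the thermodynamic Bethe ansatz and nonlinear integral equations}, J. Phys. A 32 (1999), L419--L425.

\bibitem[FKLS]{FKLS} M. Feigelman, A. Kamenev, A. Larkin and M. Skvortsov, {\it Weak charge quantization on superconducting islands}, arXiv:cond-mat/0203586.

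\bibitem[GMR]{GMR} S. Garcia, J. Mashreghi and W. Ross, {\it Introduction to model spaces and their operators}, Cambridge University Press, 2016.

\bibitem[GG]{GG} P. G\'erard and S. Grellier, {\it Invariant tori for the cubic Szeg\H{o} equation}, Invent. Math. 187 (2012), 707--754.

\bibitem[GW]{GW} T. Guhr and T. Wettig, {\it An Itzykson-Zuber-like integral and diffusion for complex ordinary and supermatrices}, J. Math. Phys. 37 (1996), 6395--6413.

\bibitem[KN]{KN} R. Killip and I. Nenciu, {\it Matrix models for circular ensembles}, Int. Math. Res. Not. 2004, no. 50, 2665--2701.

\bibitem[Ko]{Ko} S. Korshunov, {\it Coherent and incoherent tunneling in a Josephson junction with a ``periodic'' dissipation}, JETP Lett. 45 (1987), 434.

\bibitem[Lu]{Lu} S. Lukyanov, {\it Notes on parafermionic QFT's with boundary interaction}, arXiv:hep-th/0606155.

\bibitem[LTZ]{LTZ} S. Lukyanov, A. Tsvelik and A. Zamolodchikov, {\it Paperclip at $\theta=\pi$}, Nucl. Phys. B 719 (2005), 103.

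\bibitem[LW]{LW} S. Lukyanov and P. Werner, {\it Universal scaling behavior of the single electron box in the strong tunneling limit}, arXiv:cond-mat/0606453.

\bibitem[LZ]{LZ} S. Lukyanov and A. Zamolodchikov, {\it Integrable circular brane model and Coulomb charging at large conduction}, J. Stat. Mech. (2004), P05003, arXiv:hep-th/0306188.

\bibitem[Ol]{Ol} F. Olver, {\it Asymptotics and special functions}, Academic Press, 1974.

\bibitem[Ru]{Ru} D. Ruelle, {\it Statistical mechanics: rigorous results}, Benjamin, 1969.

\bibitem[WG]{WG} X. Wang and H. Grabert, {\it Coulomb charging at large conduction}, Phys. Rev. B 53 (1996), 12621.

\bibitem[Wi]{Wi} D. Widder, {\it The Laplace transform}, Princeton University Press, 1941.

\bibitem[ZS]{ZS} K. \.Zyczkowski and H.-J. Sommers, {\it Truncations of random unitary matrices}, J. Phys. A 33 (2000), 2045--2057.

\end{thebibliography}

\end{document}
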